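\documentclass[12pt]{amsart}
\usepackage[hmargin=2.5cm,bmargin=2.5cm,tmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Arg}{Arg}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mv}{\mathsf{v}}
\newcommand{\mw}{\mathsf{w}}
\newcommand{\me}{\mathsf{e}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}

\title[Optimal eigenvalue estimates and edge connectivity]{Optimal eigenvalue estimates for quantum and combinatorial graphs of given edge connectivity}
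\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the infimum of the first nontrivial eigenvalue of the $p$-Laplacian, $1<p<\infty$, over all metric graphs with prescribed total length, edge connectivity and longest edge, and we find all minimizers. This is the sharp form of an inequality of Berkolaiko, Kennedy, Kurasov and Mugnolo. For $p=2$, their correction term, linear in the longest edge, becomes a cubic one. The method also shows that the normalized Laplacian of a loopless graph with $E$ edges and edge connectivity $\eta$ has spectral gap at least $1-\cos(\pi\eta/E)$, which is again sharp.

We further prove optimal two-sided bounds on all eigenvalues of a quantum graph which take the position of its bridges into account. Apart from one cycle in each doubly connected pendant, a cycle contributes $2\arcsin\frac13$ to these bounds in place of the previous $\frac\pi2$.
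\end{abstract}

\maketitle

\section{Introduction}

The edge connectivity $\eta$ of a graph is the least number of edges joining a nonempty proper set of vertices to its complement. When $\eta$ is large, a function taking both signs at the vertices has to change sign in many places, and this raises the spectral gap. Fiedler \cite{Fie73} quantified the effect for the discrete Laplacian.

On a metric graph of total length $L$, the spectral gap $\mu_1$ of the Laplacian with natural vertex conditions is at least $\pi^2/L^2$ \cite{Nic87,Fri05}, and at least $4\pi^2/L^2$ if $\eta\ge2$ \cite{BL17}; see also \cite{KN14}. For higher connectivity, the best estimate known to us is due to Berkolaiko, Kennedy, Kurasov and Mugnolo. It covers the spectral gap $\mu_1^{(p)}$ of the $p$-Laplacian and involves the constant $\pi_p=2\pi/(p\sin\frac\pi p)$.

\begin{theorem}[{\cite[Thm.~3.4]{BKKM17}}]\label{thm:old}
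Let $\G$ be a connected compact metric graph with total length $L$, edge connectivity $\eta\ge2$ and longest edge of length $\ell$, and let $1<p<\infty$. Then
\begin{equation}\label{eq:old2}
\mu_1^{(p)}(\G)\ge(p-1)\left(\frac{2\pi_p}{L}\right)^p
\end{equation}
and
\begin{equation}\label{eq:old}
\mu_1^{(p)}(\G)\ge(p-1)\left(\frac{\eta\pi_p}{L+(\eta-2)\ell}\right)^p.
\end{equation}
\end{theorem}

For $\eta\ge3$ neither inequality is ever an equality, although some dependence on $\ell$ is unavoidable \cite[Remarks~3.6 and~3.8]{BKKM17}. Subsequent lower bounds rely on other data, such as the size of the doubly connected part \cite{BKKM19} or covers by subgraphs \cite{MP19}.

Our main result, Theorem~\ref{thm:main}, gives the best possible bound for all $p$, $\eta$, $L$ and $\ell$, together with the graphs attaining it. For $p=2$, $\eta\ge3$ and $L>2\ell$ it reads
\begin{equation}\label{eq:intro}
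\mu_1(\G)\ge\min_{1\le n<\min\{\frac\eta2,\frac L{2\ell}\}}\kappa_n^2,
\qquad\text{where}\quad
\tan\frac{\kappa_n\ell}{2}\,\tan\frac{\kappa_n(L-2n\ell)}{2\eta}=\frac{\eta}{2n}
\end{equation}
and $\kappa_n$ is the smallest positive root. A minimizer is a chain of pumpkins with $n$ loops at either end. The optimal $n$ depends on the parameters; for very short edges it is close to $\eta/(2\sqrt3)$.

The loops are essential. For equilateral graphs without loops we remove the correction altogether. In terms of the spectral gap $\alpha_1$ of the normalized Laplacian of a loopless graph $\mG$ with $E$ edges, Theorem~\ref{thm:norm} states that
\begin{equation}\label{eq:norm}
\alpha_1(\mG)\ge1-\cos\frac{\pi\eta}{E}.
\end{equation}
This is the sharp form of \cite[Cor.~3.10]{BKKM17}, which has $E+(\eta-2)_+$ in place of $E$. (For the related problem of regular simple graphs with a given number of vertices, see \cite{AG26,Zhu26}.)

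\medskip
Section~\ref{sec:all} concerns the whole spectrum $\lambda_1\le\lambda_2\le\ldots$ of the Laplacian. Let $\beta$ be the Betti number of $\G$, and let $N$ and $D$ be the sets of leaves (vertices of degree one) with Neumann and Dirichlet conditions. By \cite[Thms.~4.7 and~4.9]{BKKM17}, if $\G$ is not a cycle, then
\begin{equation}\label{eq:oldall}
\left(k-\tfrac{|N|+\beta}2\right)\pi\le L\sqrt{\lambda_k}\le\left(k-2+\beta+|D|+\tfrac{|N|+\beta}2\right)\pi.
\end{equation}
Trees with pendant loops show that this cannot be improved in general \cite{KS18,Ser20}, but such graphs are very poorly connected. In Theorem~\ref{thm:all} we improve both sides of \eqref{eq:oldall} by
\[
(\beta-P)\left(\tfrac\pi2-2\arcsin\tfrac13\right),
\]
where $P$ counts the doubly connected pendants of $\G$, and $P=2$ if $\eta\ge2$. The constant is optimal. In particular, the natural guess $\lambda_k\ge(k-1)^2\pi^2/L^2$ for graphs with $\eta\ge2$ is false. We leave open how much more can be said about the higher eigenvalues when $\eta\ge3$.

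As in \cite{Fri05,BL17,BKKM17}, connectivity enters the proof of the main theorem through the size of level sets. In place of symmetrization we combine Young's inequality with the coarea formula, a device familiar from phase transitions \cite{Mod87}, and then optimize exactly over the arcs on which the eigenfunction exceeds all its vertex values. In Section~\ref{sec:all} we follow a matrix analogue of the Pr\"ufer angle along an ear decomposition in the sense of \cite{Rob39}.

\section{Quantum graphs: The optimal bound on the spectral gap}\label{sec:gap}

All metric graphs have finitely many edges, each of finite length. Loops and multiple edges are permitted, and $|\cdot|$ denotes length. Fix $p\in(1,\infty)$ and put $q=p/(p-1)$. Following \cite{BKKM17}, we let $\mu_1^{(p)}(\G)$ be the infimum of all $\mu>0$ for which some $0\ne\psi\in W^{1,p}(\G)$ satisfies
\begin{equation}\label{eq:weak}
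\int_\G|\psi'|^{p-2}\psi'u'\dx=\mu\int_\G|\psi|^{p-2}\psi u\dx\qquad\text{for all }u\in W^{1,p}(\G).
\end{equation}
Equivalently, $\psi$ is continuous, solves $-(|\psi'|^{p-2}\psi')'=\mu|\psi|^{p-2}\psi$ on each edge, and satisfies the Kirchhoff condition: the outgoing values of $|\psi'|^{p-2}\psi'$ sum to zero at each vertex. Taking $u=1$ shows that $\psi$ changes sign.

We recall some facts from \cite[Chapters~2--3]{LE11}. The function $c(x):=\sin_p(\pi_p/2-x)$ is even and $C^1$, decreases from $1$ to $0$ on $[0,\pi_p/2]$, and satisfies
\[
c(\pi_p-x)=-c(x),\qquad|c|^p+|c'|^p=1.
\]
For $\mu=(p-1)\kappa^p$, the solutions of the differential equation on an interval are exactly the functions $R\,c(\kappa x+x_0)$.

On $[0,\pi_p/2)$ put $\tau:=(|c'|/c)^{p-1}$, so that $\tau=\tan$ if $p=2$. The differential equation gives $\tau'=(p-1)(1+\tau^q)$. Thus $\tau$ is an increasing bijection onto $[0,\infty)$ with strictly increasing derivative. For $s>0$ define
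\[
\Theta_s(x):=\tau^{-1}\big(s\tau(x)\big),\qquad0\le x<\pi_p/2,
\]
and extend $\Theta_s$ to a homeomorphism of $[0,\pi_p]$ by $\Theta_s(\pi_p-x)=\pi_p-\Theta_s(x)$. For $0<x<\pi_p/2$ we have
\begin{equation}\label{eq:der}
\frac{\rm d}{{\rm d}x}\big(\Theta_s(x)-sx\big)=\frac{s(1-s^q)\tau(x)^q}{1+s^q\tau(x)^q}.
\end{equation}
Together with the monotonicity of $\tau$, this shows that for such $x$
\begin{equation}\label{eq:sign}
sx<\Theta_s(x)<x\quad\text{if }s<1,\qquad\qquad\Theta_s(x)\le sx\quad\text{if }s\ge1.
\end{equation}

\begin{assumption}\label{ass}
We are given an integer $\eta\ge3$ and numbers $0<\ell<L$. The graph $\G$ has total length $L$, no edge longer than $\ell$, and edge connectivity at least $\eta$.
\end{assumption}

As in \cite{BKKM17}, a graph with a single vertex has edge connectivity two. So $\G$ has at least two vertices, all of degree at least $\eta$.

Call an integer $n$ \emph{admissible} if $1\le n<\eta/2$ and $2n\ell<L$. For such $n$ let $\kappa_n$ be the solution in $(0,\pi_p/\ell)$ of
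\begin{equation}\label{eq:sec}
\Theta_{2n/\eta}\left(\frac{\kappa\ell}2\right)+\frac{\kappa(L-2n\ell)}{2\eta}=\frac{\pi_p}2.
\end{equation}
It exists and is unique, because the left side increases strictly from $0$ to a value above $\pi_p/2$. If $L>2\ell$, we write $\kappa_*$ for the least of the numbers $\kappa_n$.

\begin{definition}
Take a pumpkin consisting of $\eta$ edges of equal length $h$ between two vertices $\mv_+$ and $\mv_-$, and attach $n_\pm\ge1$ loops of length $a_\pm$ at $\mv_\pm$. Then glue together finitely many (possibly no) pairs of points of the pumpkin, the two points of each pair being equidistant from $\mv_+$. We call the result a \emph{braid}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$, and let $\G$ range over the graphs satisfying Assumption~\ref{ass}.
\begin{enumerate}[\rm(i)]
\item If $L>2\ell$, then
\begin{equation}\label{eq:main}
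\mu_1^{(p)}(\G)\ge(p-1)\kappa_*^p.
\end{equation}
Equality holds if and only if $\G$ is a braid with $a_\pm=\ell$ and with admissible $n_\pm$ such that $\kappa_{n_+}=\kappa_{n_-}=\kappa_*$. There is always such a graph with edge connectivity exactly $\eta$ and longest edge exactly $\ell$.
\item If $L\le2\ell$, then the infimum of $\mu_1^{(p)}(\G)$ is $(p-1)(2\pi_p/L)^p$. It is not attained, but it is approached by graphs with edge connectivity exactly $\eta$ and longest edge exactly $\ell$.
\end{enumerate}
\end{theorem}

For $p=2$, \eqref{eq:main} is \eqref{eq:intro}. To obtain explicit estimates, put $s=2n/\eta$ and $x=\kappa_n\ell/2$, and rewrite \eqref{eq:sec} as
\begin{equation}\label{eq:sec2}
\frac{\kappa_nL}\eta=\pi_p-2\big(\Theta_s(x)-sx\big).
\end{equation}

\begin{corollary}
Under Assumption~\ref{ass}, if $L>\eta\ell$ and $\xi:=\pi\eta\ell/(2L)$, then
\[
\sqrt{\mu_1(\G)}\ge\frac\eta L\left(\pi-\frac4{3\sqrt3}(\tan\xi-\xi)\right).
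\]
\end{corollary}

\begin{proof}
By \eqref{eq:sign} and \eqref{eq:sec2} we have $x<\xi<\pi/2$. For $p=2$ the right side of \eqref{eq:der} is at most $\frac2{3\sqrt3}\tan^2x$. Integrate this and use \eqref{eq:sec2}.
\end{proof}

\begin{remark}\label{rem:compare}
(a) By \eqref{eq:sign} and \eqref{eq:sec2}, $\kappa_nL>\eta\pi_p-(\eta-2n)\kappa_n\ell$. Hence \eqref{eq:main} is always strictly stronger than \eqref{eq:old}. For instance, if $p=2$, $\eta=4$, $L=10$ and $\ell=1$, then \eqref{eq:old} gives $\pi^2/9\approx1.097$, whereas the minimum is $(\arccos\frac13)^2\approx1.515$.

(b) By \eqref{eq:der}, $\Theta_s(x)-sx\sim\frac{(p-1)^q}{q+1}s(1-s^q)x^{q+1}$ as $x\to0$. Thus, as $\ell/L\to0$, the relative difference between $\kappa_*$ and $\eta\pi_p/L$ has exact order $(\ell/L)^{q+1}$, compared with $\ell/L$ in \eqref{eq:old}. In this limit an optimal $n$ maximizes $s(1-s^q)$ among the numbers $s=2n/\eta$.
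\end{remark}

The proof of Theorem~\ref{thm:main} needs two lemmas. The first supplies the examples.

\begin{lemma}\label{lem:braid}
Consider a braid and a number $\kappa>0$ with $\kappa a_\pm<2\pi_p$, and put $y_\pm=\Theta_{2n_\pm/\eta}(\kappa a_\pm/2)$. If $y_++y_-+\kappa h=\pi_p$, then $(p-1)\kappa^p$ is an eigenvalue of the braid.
\end{lemma}

\begin{proof}
On each edge of the pumpkin let $\psi=c(y_++\kappa x)$, where $x$ is the distance from $\mv_+$. In terms of the distance $x$ from $\mv_-$, this is $-c(y_-+\kappa x)$. By the definition of $\Theta_s$, there are $\rho_\pm>0$ such that
\[
c(y_\pm)=\rho_\pm c(\kappa a_\pm/2),\qquad
c'(y_\pm)=(2n_\pm/\eta)^{1/(p-1)}\rho_\pm c'(\kappa a_\pm/2).
\]
On the loops at $\mv_\pm$ let $\psi=\pm\rho_\pm c(\kappa x)$, with $x$ measured from the midpoint. The two identities are the continuity and Kirchhoff conditions at $\mv_\pm$. Gluing points where $\psi$ has equal values preserves \eqref{eq:weak}.
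\end{proof}

The second lemma bounds the length of the set where an eigenfunction is positive. For $\ell<\pi_p$ and integers $n\ge1$ put
\[
F_n:=\eta\,\Theta_{2n/\eta}(\ell/2)-n\ell,\qquad F_0:=0,\qquad F_*:=\max_{n\ge0}F_n.
\]
By \eqref{eq:sign}, $F_n>0$ precisely when $1\le n<\eta/2$. So the maximum exists and is attained only in this range. We write $\nu(t)$ for the number of points at which a given eigenfunction $\psi$ equals $t$.

\begin{lemma}\label{lem:half}
Let $\G$ satisfy Assumption~\ref{ass} with $\ell<\pi_p$. Let $\psi$ be an eigenfunction with eigenvalue $p-1$, and let $M$ be its largest value at a vertex. Then $M>0$ and
\begin{equation}\label{eq:half}
|\{\psi>0\}|\ge\frac{\eta\pi_p}2-F_*.
\end{equation}
In the case of equality:
\begin{enumerate}[\rm(a)]
\item $\{\psi>M\}$ consists of $n$ open edges of length $\ell$, where $F_n=F_*$;
\item $\nu(t)=\eta$ for almost all $t\in(0,M)$;
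\item $|\psi'|^p+\psi^p=R^p$ on $\{0<\psi<M\}$, for a constant $R>M$.
\end{enumerate}
\end{lemma}

\begin{proof}
A component of $\{\psi>0\}$ or $\{\psi<0\}$ containing no vertex would be an interval of length $\pi_p>\ell$ within one edge. Hence $\psi$ takes both signs at the vertices. For $0<t<M$, at least $\eta$ edges therefore join the vertices with $\psi>t$ to the other vertices. It follows that $\nu(t)\ge\eta$ for all but finitely many $t\in(0,M)$, as in \cite[Lemma~3.7]{BKKM17}.

The set $\{\psi>M\}$ consists of $j\ge0$ intervals, each within an edge. Denote their lengths by $2x_1,\ldots,2x_j\in(0,\ell]$. On the $i$-th interval $\psi=Mc(x)/c(x_i)$, with $x$ measured from the midpoint. Integration by parts shows that the integral of $|\psi'|^p-(p-1)\psi^p$ over this interval is $-2M^p\tau(x_i)$. The same integral over $\{\psi>0\}$ vanishes, by \eqref{eq:weak} with $u=\max\{\psi,0\}$. With $S:=\{0<\psi<M\}$ we obtain
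\begin{equation}\label{eq:flux}
\int_S\big(|\psi'|^p-(p-1)\psi^p\big)\dx=\eta M^p\tau(y),
\qquad y:=\tau^{-1}\Big(\frac2\eta\sum_{i=1}^j\tau(x_i)\Big).
\end{equation}
The number $y$ does not depend on the normalization of $\psi$, so we may assume $M=c(y)\le1$.

By Young's inequality, on $S$ we have
\begin{equation}\label{eq:young}
|\psi'|^p+(p-1)(1-\psi^p)\ge p\,|\psi'|\,(1-\psi^p)^{1/q},
\end{equation}
with equality exactly where $|\psi'|^p+\psi^p=1$. Integrating, and using \eqref{eq:flux} and the coarea formula, we get
\[
\eta M^p\tau(y)+(p-1)|S|\ge p\int_0^M\nu(t)(1-t^p)^{1/q}\dt\ge\eta p\int_0^M(1-t^p)^{1/q}\dt.
\]
For the function $c$ on $[y,\pi_p/2]$ there is equality in \eqref{eq:young}, and the same computation gives
\[
M^p\tau(y)+(p-1)\left(\frac{\pi_p}2-y\right)=p\int_0^M(1-t^p)^{1/q}\dt.
\]
Hence $|S|\ge\eta(\pi_p/2-y)$, that is,
\[
|\{\psi>0\}|\ge\frac{\eta\pi_p}2-F(x_1,\ldots,x_j),\qquad F:=\eta y-2\sum_{i=1}^jx_i.
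\]

It remains to maximize $F$ over the cube $[0,\ell/2]^j$, with $y$ given by \eqref{eq:flux}. The derivative $\partial F/\partial x_i=2\tau'(x_i)/\tau'(y)-2$ has the sign of
\[
\tau(x_i)-\tau(y)=\Big(1-\frac2\eta\Big)\tau(x_i)-\frac2\eta\sum_{l\ne i}\tau(x_l).
\]
This is strictly increasing in $x_i$, because $\eta\ge3$. So $F$ has no interior maximum in any one variable, and all its maximizers are corners of the cube. At a corner with $n$ coordinates equal to $\ell/2$ we have $F=F_n$. This proves \eqref{eq:half}.

Equality forces $x_1=\dots=x_j=\ell/2$ and $F_j=F_*$, which is (a). In particular $j\ge1$, so $y>0$ and $M<1$. It also forces (b) and equality in \eqref{eq:young}, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The inequality in} (i). Let $(p-1)\kappa^p>0$ be an eigenvalue with eigenfunction $\psi$. Since $\kappa_*<\pi_p/\ell$, we may assume $\kappa\ell<\pi_p$, and by scaling that $\kappa=1$. Choose $n$ with $F_n=F_*$. Lemma~\ref{lem:half}, applied to $\psi$ and $-\psi$, yields
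\begin{equation}\label{eq:total}
L\ge\eta\pi_p-2F_n=2n\ell+2\eta\left(\frac{\pi_p}2-\Theta_{2n/\eta}(\ell/2)\right).
\end{equation}
Thus $n$ is admissible, and the left side of \eqref{eq:sec} is at least $\pi_p/2$ at $\kappa=1$. Hence $1\ge\kappa_n\ge\kappa_*$.

\emph{Sharpness in} (i). Consider a braid as in the statement. It has $\eta h=L-(n_++n_-)\ell$, so adding the equations \eqref{eq:sec} for $n_+$ and $n_-$ gives the hypothesis of Lemma~\ref{lem:braid} with $\kappa=\kappa_*$. For a concrete example, take $n_+=n_-$ optimal and glue all $\eta$ edges of the pumpkin together at intervals of length at most $\ell$. The resulting pumpkin chain has edge connectivity $\eta$ and longest edge $\ell$.

\emph{The case of equality in} (i). Suppose that equality holds in \eqref{eq:main}. We first note that $\mu_1^{(p)}(\G)$ is an eigenvalue. Indeed, take eigenvalues converging to it, write their eigenfunctions edgewise as $R_\me c(\kappa x+x_\me)$ with $\max_\me|R_\me|=1$ and $x_\me\in[0,2\pi_p]$, and pass to a subsequence along which these parameters converge. The limit is a nonzero solution of \eqref{eq:weak}.

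Scale so that $\kappa_*=1$, and let $\psi$ be such a solution. Then \eqref{eq:total} is an equality. So $\psi$ vanishes identically on no edge, and (a)--(c) of Lemma~\ref{lem:half} hold for $\pm\psi$, with data $M_\pm$, $n_\pm$ and $R_\pm$, say. Since $L=\eta\pi_p-2F_{n_\pm}$, both $n_\pm$ are admissible and $\kappa_{n_\pm}=1$.

Every point with $\psi=M_+$ is a vertex. Otherwise it would be a local maximum inside an edge, by (a), which (c) excludes. By (a) and (b), the degrees of these vertices add up to $2n_++\eta<2\eta$. So there is just one of them, $\mv_+$, and the edges in (a) are loops at $\mv_+$. In the same way $-\psi$ gives a vertex $\mv_-$ with $n_-$ loops.

By (b) and (c), the sum of the Kirchhoff conditions at the zeros of $\psi$ reads $\eta R_+^{p-1}=\eta R_-^{p-1}$. Consequently $|\psi'|=(R_+^p-|\psi|^p)^{1/p}>0$ away from the loops at $\mv_\pm$. The Kirchhoff condition now shows that each vertex other than $\mv_\pm$ has as many ascending as descending edges. The remaining edges therefore split into $\eta$ paths from $\mv_+$ to $\mv_-$, along all of which $\psi$ is the same strictly decreasing function of arc length. These paths have equal lengths and can meet only at equal distances from $\mv_+$. Thus $\G$ is a braid.

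\emph{Proof of} (ii). The lower bound is \eqref{eq:old2}. By \cite[Remark~3.8(a)]{BKKM17}, it is attained only by graphs of edge connectivity two. For small $h>0$, take the braid without gluings with $n_\pm=1$, $a_+=\ell$ and $a_-=L-\ell-\eta h\le\ell$. In the notation of Lemma~\ref{lem:braid}, $y_++y_-+\kappa h$ is continuous in $\kappa$ and vanishes at $0$. At $\kappa=2\pi_p/(a_++a_-)$ it exceeds $\pi_p$, since there $y_++y_-=\pi_p$. So there is an eigenvalue with $0<\kappa<2\pi_p/(L-\eta h)$. Now let $h\to0$.
\end{proof}

\subsection{The sharp bound for the normalized Laplacian}

Let $\mG$ be a connected combinatorial graph with $V\ge2$ vertices and $E$ edges, multiple edges being allowed. Its spectral gap $\alpha_1(\mG)$ is the least $\alpha>0$ for which
\begin{equation}\label{eq:disc}
\sum_{\me=\mv\mw}f(\mw)=(1-\alpha)\deg(\mv)f(\mv)\qquad\text{for all vertices }\mv
\end{equation}
has a solution $f\ne0$.

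\begin{theorem}\label{thm:norm}
If $\mG$ has no loops and has edge connectivity $\eta\ge1$, then
\[
\alpha_1(\mG)\ge1-\cos\frac{\pi\eta}E.
\]
Equality holds for every path with $\eta$-fold edges and, if $\eta$ is even, for every cycle with $\eta/2$-fold edges.
\end{theorem}

In the proof, and again in Section~\ref{sec:all}, we use the following formula. If $a\notin\pi\mathbb Z$ and $u$ solves $-u''=u$ on $[0,a]$ with boundary values $s$ and $t$, then
\begin{equation}\label{eq:B}
\int_0^a\big((u')^2-u^2\big)\dx=B_a(s,t):=\frac{(s^2+t^2)\cos a-2st}{\sin a}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
A path with $j$ edges has $\alpha_1=1-\cos(\pi/j)$, a cycle with $j$ edges has $\alpha_1=1-\cos(2\pi/j)$, and giving all edges the same multiplicity does not change $\alpha_1$. This proves the claims about equality. In general, write $\alpha_1=1-\cos\theta$ with $0<\theta\le\pi$. We must show that $\theta E\ge\pi\eta$.

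\emph{Case 1: $\theta<\pi/2$.} Let $f_1\ge\dots\ge f_V$ be the values of an eigenvector at the vertices $\mv_1,\ldots,\mv_V$, so that $f_1>0>f_V$. As in \cite{Bel85}, give each edge the length $\theta$, and on an edge from $\mv_i$ to $\mv_j$, $i<j$, put
\[
\psi(x)=\frac{f_i\sin(\theta-x)+f_j\sin x}{\sin\theta}.
\]
By \eqref{eq:disc}, $\psi$ satisfies the Kirchhoff conditions and is an eigenfunction with eigenvalue $1$. By symmetry it suffices to prove $|\{\psi>0\}|\ge\pi\eta/2$.

The ratio $\cos(\theta-a)/\cos a$ increases from $\cos\theta$ to $1$ on $[0,\theta/2]$. We may therefore normalize $f$ so that, for some $a\in[0,\theta/2]$,
\[
f_1=\cos a,\qquad f_2\le\cos(\theta-a),\quad\text{with equality if }a>0.
\]
As there are no loops, it follows that $\psi(x)\le\cos(x-a)\le1$ on every edge. Define
\[
w(\me):=\int_{\me\cap\{\psi>0\}}\big((\psi')^2+1-\psi^2\big)\dx,\qquad
r_j:=\int_{\max\{f_j,0\}}^12\sqrt{1-t^2}\dt,\qquad r:=r_1+r_2.
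\]
Then $\sum_\me w(\me)=|\{\psi>0\}|$ by \eqref{eq:weak}, and $r_1\le\dots\le r_V=\pi/2$. If $a=0$, then $r=r_2$. If $a>0$, then
\begin{equation}\label{eq:r}
r=\int_{-a}^{\theta-a}2\sin^2x\dx=\theta+B_\theta(f_1,f_2),
\end{equation}
and this is at most $\int_0^\theta2\sin^2x\dx$. So $r_2\le r\le\pi/2$ in both cases.

Inequality \eqref{eq:young} with $p=2$ gives
\begin{equation}\label{eq:w1}
w(\me)\ge r_j-r_i\qquad\text{for }\me=\mv_i\mv_j,\ i<j.
\end{equation}
We claim that, moreover,
\begin{equation}\label{eq:w2}
w(\me)\ge r_2+|r_j-r|\qquad\text{for }\me=\mv_1\mv_j.
\end{equation}
If $r_j\ge r$, this is \eqref{eq:w1}. If $r_j<r$, then $a>0$ and $f_j>0$, so $\psi>0$ on $\me$ and $w(\me)=\theta+B_\theta(f_1,f_j)$. Since $B_\theta(f_1,t)$ is decreasing for $t\le f_1$, \eqref{eq:r} yields $w(\me)\ge r\ge r_2+r-r_j$, as claimed.

Now consider the vertex sets
\[
U_t:=\begin{cases}\{\mv_j:j\ge2,\ r_j<t\}&\text{if }r_2<t<r,\\
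\{\mv_j:j\ge1,\ r_j<t\}&\text{if }r<t<\pi/2.\end{cases}
\]
They contain $\mv_2$ but not $\mv_V$, so at least $\eta$ edges leave each of them. An edge $\mv_i\mv_j$ with $2\le i<j$ leaves $U_t$ for a set of $t$ of measure $r_j-r_i$. For an edge $\mv_1\mv_j$ this measure is $|r_j-r|$. Summing \eqref{eq:w1} over edges of the first kind and \eqref{eq:w2} over those of the second, we obtain
\[
|\{\psi>0\}|\ge r_2\deg(\mv_1)+\eta\left(\frac\pi2-r_2\right)\ge\frac{\pi\eta}2.
\]

\emph{Case 2: $\theta\ge\pi/2$.} We may assume $E<2\eta$. Since $2E\ge\eta V$, this forces $V\le3$. If $V=2$, then $E=\eta$ and $\theta=\pi$. If $V=3$, divide the three edge multiplicities by $\eta$ to obtain numbers $a\le b\le d$ with $a+b=1$ and $\frac12\le b\le d<1$. The transition matrix of the random walk on $\mG$ has trace zero. Its eigenvalues are therefore $1$, $-z$ and $z-1$, where $z=\alpha_1-1\le\frac12$. Its determinant is
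\[
z(1-z)=\frac{2abd}{(a+d)(b+d)}=\frac{2d\cdot ab}{ab+d+d^2}\ge d(1-d),
\]
because $ab\ge d(1-d)$. Hence $z\ge1-d$. With $x=\eta/E=1/(1+d)\in[\frac12,\frac23]$, this gives
\[
\alpha_1-(1-\cos\pi x)\ge2-\frac1x+\cos\pi x.
\]
The right side vanishes at $\frac12$ and at $\frac23$. In between, its second derivative is at most $-\frac{27}4+\frac{\pi^2}2<0$, so it is nonnegative.
\end{proof}

\section{Two-sided estimates for all eigenvalues}\label{sec:all}

From now on $p=2$. The graph $\G$ is connected, has Dirichlet conditions on a set $D$ of leaves, and has natural conditions elsewhere. The other leaves form the set $N$. Eigenvalues are numbered from $1$, and vertices of degree two may be inserted freely.

A \emph{bridge} is an edge whose removal disconnects $\G$. The components left after removing all bridges will be called \emph{blocks}; the bridges join them in the pattern of a tree. A block which contains a cycle and meets exactly one bridge is a \emph{doubly connected pendant}, a notion used for spectral partitions in \cite{HKMP20}. Let $P$ be the number of such blocks if $\G$ has a bridge, and let $P=2$ otherwise. Finally, put
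\[
\delta:=\arcsin\tfrac13,\qquad\text{so that}\quad2\delta\approx0.216\,\pi.
\]

\begin{theorem}\label{thm:all}
If $\G$ is not a cycle, then for all $k\ge1$
\begin{align}
L\sqrt{\lambda_k(\G)}&\ge\left(k-\tfrac{|N|+P}2\right)\pi-2(\beta-P)\delta,\label{eq:low}\\
L\sqrt{\lambda_k(\G)}&\le\left(k-2+\beta+|D|+\tfrac{|N|+P}2\right)\pi+2(\beta-P)\delta.\label{eq:up}
\end{align}
For any prescribed $|N|$, $|D|$ and $P\le\beta$ with $|N|+|D|+P\ge2$, each of the two inequalities is an equality for some graph and some $k$.
\end{theorem}

\subsection{A phase for marked graphs}

Let $\HH$ be a possibly disconnected graph with no edge length $\ell_\me$ in $\pi\mathbb Z$. Let $Q$ be the real symmetric matrix, indexed by the non-Dirichlet vertices, of the form $\sum_{\me=\mv\mw}B_{\ell_\me}(f(\mv),f(\mw))$, where $f=0$ at Dirichlet vertices. Then
\begin{equation}\label{eq:count}
\#\{j:\lambda_j(\HH)<1\}=\sum_\me\left\lfloor\frac{\ell_\me}\pi\right\rfloor+\#\{\text{negative eigenvalues of }Q\},
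\end{equation}
and the eigenvalue $1$ has multiplicity $\dim\ker Q$. This counting formula is classical, cf.\ \cite{WW71}. It holds because the domain of the form $\int((u')^2-u^2)$ is the form-orthogonal direct sum of $\bigoplus_\me H^1_0(\me)$ and the edgewise solutions of $-u''=u$, to which \eqref{eq:B} applies.

For an invertible complex matrix $A$ with $\operatorname{Im}(f^*Af)\ge0$ for all $f$, let $\Arg A$ be the sum of the arguments of its eigenvalues, each taken in $[0,\pi]$. This is continuous in $A$ and congruent to $\arg\det A$ modulo $2\pi$. Since the group of invertible complex matrices is connected, it follows that $\Arg(X^*AX)=\Arg A$ for invertible $X$. If $A=\left(\begin{smallmatrix}A_1&A_2\\A_3&A_4\end{smallmatrix}\right)$ with $A_1$ invertible, the choice $X=\left(\begin{smallmatrix}I&-A_1^{-1}A_2\\0&I\end{smallmatrix}\right)$ makes $X^*AX$ block triangular and gives
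\begin{equation}\label{eq:schur}
\Arg A=\Arg A_1+\Arg(A_4-A_3A_1^{-1}A_2).
\end{equation}

We now allow each non-Dirichlet vertex of $\HH$ to carry a number of \emph{marks}, and let $T$ be the diagonal matrix of these numbers. Call $\HH$ \emph{generic} if no edge length lies in $\pi\mathbb Z$ and all principal submatrices of $Q$ are invertible. Those of $Q+iT$ are then invertible too, since $(Q+iT)f=0$ implies $f^*Tf=0$, hence $Tf=0$ and $Qf=0$. Define
\[
\Phi(\HH):=\pi\sum_\me\left\lfloor\frac{\ell_\me}\pi\right\rfloor+\Arg(Q+iT)-|\HH|.
\]
If there are no marks, \eqref{eq:count} shows that
\begin{equation}\label{eq:phi}
\Phi(\HH)=\pi\,\#\{j:\lambda_j(\HH)<1\}-|\HH|.
\end{equation}

\begin{lemma}\label{lem:moves}
The following moves between generic marked graphs change $\Phi$ by the stated amounts $\Delta$.
\begin{enumerate}[\rm(a)]
\item Add, as a new component, an interval with one mark at one end. Then $\Delta=\pi/2$ if the other end is Neumann, and $\Delta=0$ if it is Dirichlet.
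\item Attach a pendant edge at a marked vertex and move one mark to its free end: $\Delta=0$.
\item Add or erase a mark at a vertex which is marked both before and after: $|\Delta|\le\delta$.
\item Glue two vertices, keeping all marks, or make a leaf Dirichlet, erasing its marks: $-\pi\le\Delta\le0$.
\item Suppose a component has just one mark, at $\mw$. Erase it, and glue $\mw$ to a marked vertex $\mv$ of another component: $-\pi\le\Delta\le0$.
\item Erase the only mark of the graph: $|\Delta|\le\pi/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a), (b) Let $a$ be the length of the new edge. The diagonal entry at its marked end is $\cot a+i$, with argument $a-\pi\lfloor a/\pi\rfloor$. This cancels the change in the other two terms of $\Phi$. After eliminating this vertex by \eqref{eq:schur}, the edge contributes
\[
\cot a-\frac1{\sin^2a\,(\cot a+i)}=i
\]
to the diagonal entry at its other end, unless that end is Dirichlet. This proves (a), and in (b) it restores the old matrix.

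(c) Eliminate all other vertices. The remaining scalar changes between $z+i$ and $z+2i$, where $\operatorname{Im}z\ge0$. Their quotient $1+i/(z+i)$ lies in the closed disc with diameter $[1,2]$, on which $|\arg|\le\arcsin\frac13$.

(d) The new matrix represents the restriction of the old form to a hyperplane. After a congruence it is thus a principal submatrix of size one less, and \eqref{eq:schur} applies.

(e) Eliminate all vertices except $\mv$ and $\mw$. What remains is $\operatorname{diag}(z+i,t+i)$ before the move and $z+t+i$ after it. Here $\operatorname{Im}z\ge0$, and $t$ is real because the component of $\mw$ has no other mark. Hence
\[
\Delta=\omega-\frac\pi2+\arctan t,\qquad\omega:=\arg(z+t+i)-\arg(z+i).
\]
The sign of $\omega$ is that of $-t$. Its modulus is the angle subtended at $0$ by a horizontal segment of length $|t|$ at height at least $1$. So $|\omega|\le2\arctan(|t|/2)\le\pi/2+\arctan|t|$, and therefore $|\omega+\arctan t|\le\pi/2$.

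(f) Here $\Delta=\arg t-\arg(t+i)$ for a real $t\ne0$.
\end{proof}

\subsection{Proof of the bounds}

\begin{lemma}\label{lem:build}
Let $\HH$ be connected, with Betti number $\beta$ and $m\ge2$ leaves, and suppose that every bridge has a leaf on each side. Let $\mathsf r$ be a non-Dirichlet leaf. Then $\HH$, with a single mark at $\mathsf r$, can be built from the empty graph by one move {\rm(a)} for each other leaf, some moves {\rm(b)}, $2\beta$ moves {\rm(c)}, $\beta$ moves {\rm(d)} and $m-2$ moves {\rm(e)}.
\end{lemma}

\begin{proof}
We use induction on $m$. Choose a path from another leaf to $\mathsf r$ and build it by (a) and (b). Let $\mathcal C$ be the union of this path and all blocks it meets.

As long as the part built so far is not all of $\mathcal C$, some unused edge of $\mathcal C$ starts at one of its vertices. This edge lies on a cycle in its block. Following the cycle until it first returns to the built part gives an \emph{ear}, with ends $\mv$ and $\mw$, possibly equal. Both ends carry a mark at the moment they are created; say $\mv$ is created no later than $\mw$. We insert the following moves into the existing sequence. Just after $\mv$ is created, add a mark there by (c) and carry it along the ear by (b). Once this is done and $\mw$ has just been created, glue the free end of the ear to $\mw$ by (d) and erase the extra mark by (c). The original marks are undisturbed, so all other moves remain valid. Each ear raises the Betti number by one and costs two moves (c) and one move (d).

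The rest of $\HH$ consists of branches, each attached to a vertex of $\mathcal C$ by a bridge. Regard the point of attachment as the distinguished leaf of the branch. Each branch then satisfies the hypotheses, and their numbers of leaves $m_j\ge2$ obey $\sum_j(m_j-1)=m-2$. In particular there are no branches if $m=2$, and always $m_j<m$. Build each branch beforehand as a separate component, and attach it by (e) just after the relevant vertex of $\mathcal C$ is created. In total this uses $\sum_j(m_j-2+1)=m-2$ moves (e), and the Betti numbers of $\mathcal C$ and the branches add up to $\beta$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:low} and \eqref{eq:up}]
Suppose first that $P=0$. Then $\G$ has $m=|N|+|D|\ge2$ leaves, and every bridge has a leaf on each side. Choose a leaf $\mathsf r$, give it the natural condition for the moment, and build the graph as in Lemma~\ref{lem:build}. Finish with (f) if $\mathsf r\in N$ and with (d) if $\mathsf r\in D$.

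Multiply all lengths by $\sqrt\lambda$. For $\lambda>0$ outside a discrete set, all intermediate graphs are generic. Indeed, a singular principal submatrix of $Q$ makes $\lambda$ an eigenvalue of one of the unscaled graphs with Dirichlet conditions at some set of vertices.

The moves (a) and the final move together contribute between $|N|\pi/2-\pi$ and $|N|\pi/2$ to $\Phi$. By Lemma~\ref{lem:moves} and \eqref{eq:phi},
\[
\frac{|N|\pi}2-(\beta+m-1)\pi-2\beta\delta\le\pi\,\#\{j:\lambda_j(\G)<\lambda\}-L\sqrt\lambda\le\frac{|N|\pi}2+2\beta\delta.
\]
Letting $\lambda\downarrow\lambda_k$ in the right inequality gives \eqref{eq:low}. If $\lambda_k>0$, letting $\lambda\uparrow\lambda_k$ in the left one gives \eqref{eq:up}. If $\lambda_k=0$, then $|N|\ge2$ and \eqref{eq:up} is trivial.

We continue by induction on $P$. If $\G$ has a doubly connected pendant, let $\mv$ be the vertex where it meets its bridge. If $\G$ has no bridge, let $\mv$ be any vertex of degree at least three. Detach from $\mv$ one end of an edge in its block, creating a Neumann leaf $\mathsf s$. The new graph $\G'$ is connected, and each new bridge separates $\mathsf s$ from $\mv$. So the old block becomes a chain of blocks leading from $\mv$ to $\mathsf s$. In the first case none of them is a doubly connected pendant. In the second case exactly one is, namely the block of $\mv$. In both cases $P$ and $\beta$ drop by one and $|N|$ grows by one. The bounds for $\G$ now follow from those for $\G'$ and the interlacing inequalities $\lambda_k(\G')\le\lambda_k(\G)\le\lambda_{k+1}(\G')$ of \cite[Thm.~3.4]{BKKM19}.
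\end{proof}

\subsection{Sharpness of the bounds}

\begin{proof}[End of the proof of Theorem~\ref{thm:all}]
We use four pieces.
\begin{enumerate}[(1)]
\item A Dirichlet--Neumann interval of length $\pi/2$. Its first eigenvalue is $1$.
\item A Dirichlet interval of length $\pi$. Its first eigenvalue is $1$.
\item Two vertices joined by edges of lengths $\pi/2$ and $3\pi/2$, with a pendant edge of length $\pi/2$ at one of them, ending in a Dirichlet leaf. The total length is $3\pi-\pi/2$.
\item Two vertices joined by edges of lengths $\pi-\gamma$ and $2\pi-\gamma$, where $\gamma=\arctan\sqrt2$, with a pendant edge of length $\pi/2-\gamma$ at each of them, ending in a Dirichlet leaf. Since $\cos2\gamma=-\frac13$, we have $2\gamma=\pi/2+\delta$, and the total length is $3\pi-2\delta$.
\end{enumerate}
For pieces (3) and (4), $Q$ is the $2\times2$ zero matrix. In (4), for example, the diagonal entries are $\tan\gamma-2\cot\gamma=0$, and the off-diagonal ones vanish because $\sin(2\pi-\gamma)=-\sin(\pi-\gamma)$. By \eqref{eq:count}, each of these two pieces has three eigenvalues in $[0,1]$.

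Join $|N|$, $|D|$ and $P$ pieces of types (1), (2) and (3) in a star, each by one Dirichlet leaf. Insert $\beta-P$ pieces of type (4) in series between the centre and one arm, and impose natural conditions at all junctions. The resulting graph $\G$ has the prescribed parameters. Relaxing Dirichlet conditions does not raise eigenvalues, so $\lambda_k(\G)\le1$ for $k=|N|+|D|+3\beta$. On the other hand,
\[
L=\left(k-\tfrac{|N|+P}2\right)\pi-2(\beta-P)\delta.
\]
Thus \eqref{eq:low} is an equality.

Next subdivide $\G$ so that all edges are shorter than $\pi$, and let it then have $E$ edges and $V$ vertices. Replace each length $\ell_\me$ by $2\pi-\ell_\me$ to obtain a graph $\widetilde\G$. This turns $Q$ into $-Q$. Since $Q$ has at least $k$ nonpositive eigenvalues, \eqref{eq:count} shows that $\lambda_{\tilde k}(\widetilde\G)\ge1$ for $\tilde k=E+V-|D|-k+1$. Using $\beta=E-V+1$, we find
\[
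|\widetilde\G|=2\pi E-L=\left(\tilde k-2+\beta+|D|+\tfrac{|N|+P}2\right)\pi+2(\beta-P)\delta.
\]
Thus \eqref{eq:up} is an equality for $\widetilde\G$ and $\tilde k$.
\end{proof}

\begin{example}
For graphs of edge connectivity at least two, other than cycles, \eqref{eq:low} reads
\[
L\sqrt{\lambda_k}\ge(k-1)\pi-2(\beta-2)\delta.
\]
A ring of $\beta-1$ pieces of type (4) is such a graph, and it satisfies $L\sqrt{\lambda_k}\le k\pi-2(\beta-1)\delta$ for $k=3(\beta-1)$. The two expressions differ by $\pi-2\delta$ for every $\beta$. So the coefficient $2\delta$ is optimal within this class as well, although we make no such claim for the additive constant. Since $10\delta>\pi$, the ring of five pieces has $\lambda_{15}<(14\pi/L)^2$. Its fifteenth eigenvalue is therefore smaller than that of a Neumann interval of the same length.
\end{example}

\end{document}
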